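# Density Estimation with Adversarial Losses in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which rates can be attained in polynomial time when a density on $[0,1]^d$ is a deep composition of $\beta$-smooth functions of few variables, and error is measured by an adversarial loss of smoothness $s>0$. Without computational constraints, such densities can be estimated at a rate that does not depend on $d$. We show that, for $d$ above an explicit threshold, the optimal exponent for efficient estimators is
$$\frac{s+\beta^2}{2\beta^2+d}.$$
This is the classical exponent with the smoothness squared. The upper bound is unconditional and holds at every fixed depth. The lower bound is unconditional for statistical query algorithms, and holds for all polynomial-time algorithms under a standard assumption on Goldreich's pseudorandom generator. Efficient algorithms therefore gain polynomially over linear estimators, but remain subject to the curse of dimensionality. We also prove a lower bound for compositional generators, which applies to any polynomial-time method of training a generative adversarial network (GAN).

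## 1 Introduction

Minimax theory predicts that estimating a distribution in high dimension requires a very large sample. For $t$-smooth densities on $[0,1]^d$ and $s$-smooth discriminators, Singh et al. [19] identified the minimax rate
$$n^{-\min\left\{\frac12,\ \frac{s+t}{2t+d}\right\}}.\tag{1}$$
They asked why deep generative models seem to outperform classical estimators, and what remains of the statistical guarantees for GANs when optimization is imperfect.

A prominent answer to the first question is that real distributions are *compositional*: they are built from functions that each involve only a few variables. Deep networks that globally minimize a training objective adapt to this structure, at rates whose exponents do not involve $d$ [3, 4, 13, 18]. These results give no polynomial-time procedure for finding the minimizer. So the first question leads back to the second.

This paper answers the two questions together, by determining how much of the advantage of compositional structure is available to efficient algorithms.

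### 1.1 Three Rates for One Class

The **main contribution of this paper** is the middle row of the following table. Here, densities are compositions of a bounded number of $\beta$-smooth functions of $r$ variables each, and $d$ is fixed but large enough.

| Estimators | Optimal exponent of $1/n$ |
|---|---|
| Linear (kernel, orthogonal series) | at most $\dfrac{s+\beta}{2\beta+d}$ |
| Polynomial-time | $\dfrac{s+\beta^2}{2\beta^2+d}$ |
| Unrestricted | at least $\dfrac{\beta}{2\beta+r}$ |

The middle row is (1) with $t=\beta^2$, although the densities are only $\beta$-smooth. Two nonlinear layers suffice for the lower bound, and no further depth makes the exponent worse.

**Paper Organization:** Section 2 states the problem and Section 3 discusses related work. Sections 4 and 5 give the upper and lower bounds, and Section 6 gives examples. Section 7 treats implicit generators, and Section 8 compares with linear and unrestricted estimators. Proofs are in the Appendix.

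## 2 Problem Statement and Notation

**Formal Problem Statement:** We observe $n$ IID samples from an unknown $P\in\mathcal F_G$ on $\mathcal X=[0,1]^d$. The risk of an estimator $\hat P$ is
$$\mathcal R_n(\hat P,\mathcal F_G)=\sup_{P\in\mathcal F_G}\big(\mathbb E\,d_s^2(P,\hat P)\big)^{1/2}.$$
We seek its best possible rate over efficient estimators.

### 2.1 Notation

Fix $d\ge2$, $r\ge2$, $\beta>1$ and $s\ge0$. Constants may depend on every parameter that is fixed as $n\to\infty$. We write $Pf=\int f\,dP$.

For $z\in\mathbb Z^d$, let $\phi_z(x)=e^{i\pi z\cdot x}$ and $|z|=\|z\|_\infty$. The discriminators are the smooth real functions $f=\sum_zf_z\phi_z$ with $\sum_z(1+|z|)^{2s}|f_z|^2\le1$. They have period 2, so they satisfy no boundary condition on $\mathcal X$. The adversarial loss is
$$d_s(P,Q)=\sup_f|Pf-Qf|=\Big(\sum_z(1+|z|)^{-2s}|P\phi_z-Q\phi_z|^2\Big)^{1/2}.$$

Let $m=\lceil\beta\rceil-1$. A *gate* is a function $g:\mathbb R^r\to\mathbb R$ whose derivatives of order at most $m$ are bounded by $L$, and whose derivatives of order $m$ are $(\beta-m)$-Hölder with constant $L$. A *network* with $S$ gates has nodes
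$$u_i(x)=x_i\quad(i\le d),\qquad u_v=g_v(\mathbf u_v)\quad(d<v\le d+S),$$
where $\mathbf u_v$ is any list of $r$ earlier nodes. Let $\mathcal N(S,L)$ be the set of all resulting outputs $u_{d+S}$. Both the wiring and the gates are unknown. We consider two classes:

- $\mathcal D(S,L)$, the probability densities on $\mathcal X$ that belong to $\mathcal N(S,L)$;
- $\mathcal G(S,L)$, the laws of $G(U)$, where $U$ is uniform on $\mathcal X$ and each coordinate of $G:\mathcal X\to\mathcal X$ belongs to $\mathcal N(S,L)$.

### 2.2 Efficient Estimators

A *polynomial-time estimator* is a randomized algorithm that reads digits of the samples, runs in time $n^{O(1)}$, and returns a sampler for $\hat P$. A sampler is a randomized Boolean circuit producing the leading binary digits of a point, with the remaining digits uniform. Thus implicit estimators are allowed.

A *statistical query (SQ) estimator* [8] makes $n^{O(1)}$ adaptive queries $\varphi\in L^2(\mathcal X)$. Each is answered by a number within $\sqrt{\operatorname{Var}_P(\varphi)/n}$ of $P\varphi$. Its computation is unlimited, and its risk is taken over the worst valid answers. This model includes gradient-based training when the guarantee must hold for all gradient errors of this size.

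## 3 Related Work

**Adversarial losses:** The rate (1) comes from [14, 19]. It was extended to Besov classes in [23] and to low-dimensional supports in [20, 21]. The rate-optimal GANs in these works are defined by global optimization.

**Compositional classes:** Dimension-free rates for deep networks are known in regression [13, 18], in density estimation [3], and for GANs [4]. Linear estimators can be suboptimal when deep networks are not [18, 23]. To our knowledge, it was unknown whether the compositional rates can be attained in polynomial time.

The closest antecedent of our upper bound is the work of Juditsky, Lepski and Tsybakov [11]. They estimate $f(G(x))$, with $f$ univariate and $G$ a general smooth function, by locally linearizing $G$. The product of two smoothness indices already appears in their information-theoretic rates.

**Hardness of learning networks:** Cryptographic hardness of distribution learning goes back to [12]. Local pseudorandom generators were used against neural networks in [5] and against GANs in [6]; see [17] for recent results on Ising models. In these works the dimension grows, and one rules out polynomial-time learning altogether. Here the dimension and the number of gates are fixed. Consistent polynomial-time estimation is then easy, and the question is the exponent.

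**Techniques:** Lemma 9 adapts Bernstein's dimension count for holonomic modules [2]. Lemma 10 combines pairwise selection in the style of [9] with the median device of [15]. The SQ bound uses a rank-one sign tensor and hypercontractivity, as in work on tensor PCA [7]. The hashing step of Lemma 12 is in the spirit of double tabulation [22].

## 4 Upper Bound for Polynomial-Time Estimators

**Theorem 1 (Upper Bound).** *Let $s>0$, $R=r\lceil\beta\rceil+1$ and*
$$\rho=\min\Big\{\frac12,\ \frac sR,\ \frac{s+\beta^2}{2\beta^2+d}\Big\}.$$
*For all $S$ and $L$, there is a polynomial-time estimator with*
$$\mathcal R_n\big(\hat P,\mathcal D(S,L)\big)\lesssim n^{-\rho}(\log n)^{R/2+1}.$$
*The same bound is attained by an SQ estimator.*

The proof has two ingredients. First, on a cube of side $H$, every network is within $O(H^{\beta^2})$ of a bounded number of terms $F(q(x))$, where $q$ is a polynomial map into $\mathbb R^R$ and $F$ is unknown. The maps $q$ have boundedly many coefficients, so they can be enumerated. The number $R$ depends on neither $d$ nor $S$.

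Second, however rough $F$ is, the projection of $F\circ q$ onto polynomials of degree $\lambda$ lies in a space of dimension $O(\lambda^R)$ determined by $q$. We estimate each frequency band separately, using larger cubes at higher frequencies, where the loss is more forgiving.

The degree of the polynomial running time is large, and depends on the parameters.

## 5 Minimax Lower Bounds for Efficient Estimators

**Theorem 2 (SQ Lower Bound).** *There exist $S$ and $L$ such that, for every $s\ge0$, every SQ estimator satisfies*
$$\mathcal R_n\big(\hat P,\mathcal D(S,L)\big)\gtrsim\big(n\log^{2d}n\big)^{-\frac{s+\beta^2}{2\beta^2+d}}.$$

The construction explains the square. A $\beta$-smooth gate can store an arbitrary table at resolution $h$, with amplitude $h^\beta$. A second gate can apply an arbitrary function to finitely many such entries, with amplitude $(h^\beta)^\beta$. The result is a pattern of signs on $h^{-d}$ cells that has a short description but looks random.

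Spectral methods can outperform SQ algorithms on tensor problems [7], so Theorem 2 alone does not settle the matter. For general algorithms we use a different family and the following assumption.

Call a list of $k$-tuples of vertices from $\{1,\dots,v\}$ *$\nu$-expanding* if every $u\le v^{1-\nu}$ of the tuples together contain at least $(1-\nu)ku$ vertices.

**Assumption 3 (Expander-Based Pseudorandom Generators).** *There is $\nu\in(0,1)$ such that, for every $b>1$, there are arbitrarily large $k$ and predicates $\Phi:\{0,1\}^k\to\{\pm1\}$ with the following property. Take any sequence of $\nu$-expanding lists of at most $v^b$ tuples, with $v\to\infty$, and let $\xi$ be uniform on $\{0,1\}^v$. Then circuits of size $v^{O(1)}$ distinguish the string $(\Phi(\xi_e))_e$, indexed by the tuples $e$, from independent uniform signs only with advantage $o(1)$.*

The construction is Goldreich's [10], and this is the polynomial-stretch form of the expander-based assumption studied in [1].

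**Theorem 4 (Polynomial-Time Lower Bound).** *Under Assumption 3, for every $s\ge0$ and $\epsilon>0$, there exist $S$ and $L$ such that every polynomial-time estimator satisfies*
$$\mathcal R_n\big(\hat P,\mathcal D(S,L)\big)\gtrsim n^{-\frac{s+\beta^2}{2\beta^2+d}-\epsilon}.$$

Combining the three theorems gives our main result.

**Corollary 5 (Computational Minimax Rate).** *Let $s>0$ and*
$$d\ge\max\big\{2s,\ R(1+\beta^2/s)-2\beta^2\big\}.$$
*For all sufficiently large $S$ and $L$, the SQ minimax rate over $\mathcal D(S,L)$ is $n^{-(s+\beta^2)/(2\beta^2+d)}$, up to logarithmic factors. Under Assumption 3, $(s+\beta^2)/(2\beta^2+d)$ is also the supremum of the exponents attainable in polynomial time for every fixed $S$ and $L$.*

## 6 Examples

**Example (Wasserstein Loss).** A Lipschitz function on $\mathcal X$ extends by reflection to a function of period 2, so $W_1\lesssim d_1$. For $s=1$, the discriminators used in our lower bounds are Lipschitz. Hence Corollary 5 holds for $W_1$.

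For twice differentiable bivariate gates ($\beta=r=2$) and $d\ge17$, the optimal efficient exponent is $5/(d+8)$. Smoothness alone gives $3/(d+4)$, whereas unrestricted estimators attain at least $1/3$.

**Example ($L^2$ Loss).** Apply Lemma 10 with $\lambda\asymp H^{1-\beta}$. Networks are $\beta$-smooth, so Jackson's theorem bounds the projection error by $O((H/\lambda)^\beta)=O(H^{\beta^2})$. Optimizing $H$ and using Theorems 2 and 4 with $s=0$ places the efficient exponent, for every $d$, between
$$\frac{\beta^2}{2\beta^2+d+R(\beta-1)}\qquad\text{and}\qquad\frac{\beta^2}{2\beta^2+d}.$$

## 7 Consequences for Generative Adversarial Networks

In a GAN, the network computes the generator rather than the density. The lower bound persists, with the usual loss of one derivative.

**Theorem 6 (Compositional Generators).** *Let $t=\beta^2-1$. Under Assumption 3, for every $s\ge0$ and $\epsilon>0$, there exist $S$ and $L$ such that every polynomial-time estimator satisfies*
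$$\mathcal R_n\big(\hat P,\mathcal G(S,L)\big)\gtrsim n^{-\frac{s+t}{2t+d}-\epsilon}.$$
*For $s=1$, the same holds in $W_1$. The hard generators are diffeomorphisms of $\mathcal X$.*

A perfectly optimized GAN attains a Wasserstein exponent independent of $d$ on such classes [4]. By Theorem 6, no polynomial-time method has a Wasserstein exponent above $\beta^2/(2\beta^2-2+d)$ on all of them. This holds whatever the learner's architecture, objective or optimizer. Under Assumption 3, perfect optimization is therefore an essential hypothesis of those guarantees.

## 8 Minimax Comparison with Linear and Unrestricted Estimators

Call an estimator *linear* if it has the form $\sum_iT_i(X_i)$, where each $T_i(x)$ is a signed measure.

**Proposition 7.** *For all sufficiently large $S$ and $L$, every linear estimator satisfies*
$$\mathcal R_n(\hat P,\mathcal D(S,L))\gtrsim n^{-\frac{s+\beta}{2\beta+d}}.$$
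*For all $S$ and $L$, some unrestricted estimator has risk $O(n^{-\beta/(2\beta+r)})$.*

Thus the sample size needed for error $\epsilon$ is $\epsilon^{-a}$, where $a\ge d/(s+\beta)$ for linear estimators, $a=d/(s+\beta^2)+O(1)$ for efficient estimators, and $a=O(1)$ for unrestricted estimators. Here $O(1)$ is uniform in $d$.

## 9 Conclusions

Compositional structure gives efficient algorithms a provable advantage over classical linear methods, and in high dimension we have determined its size: it squares the smoothness. The further improvement to dimension-free rates is unavailable to statistical query algorithms and, under Assumption 3, to all polynomial-time algorithms.

## A Proof of Upper Bound

In this section, $t=\beta^2$. We begin with the two structural lemmas.

**Lemma 8 (Local Structure of Networks).** *There are constants $K,\Delta,C$ such that, for every $p\in\mathcal N(S,L)$ and every cube $Q\subseteq\mathcal X$ of side $H$,*
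$$\sup_Q\Big|p-\sum_{i=1}^KF_i\circ q_i\Big|\le CH^{t}.$$
*Each $q_i:\mathbb R^d\to\mathbb R^R$ is a polynomial map of degree at most $\Delta$, with coefficients bounded by $C$. On any fixed bounded set, each $F_i$ has $(\beta-m)$-Hölder norm bounded independently of $p$ and $Q$.*

*Proof.* Let $x_0$ be the center of $Q$. Let $\bar g_v$ be the degree-$m$ Taylor polynomial of $g_v$ at $\mathbf u_v(x_0)$. Let $\bar u_v$ be the nodes of the network obtained by replacing each $g_v$ with $\bar g_v$.

Each $\bar u_v$ is a polynomial of bounded degree and bounded coefficients, and $\bar u_v(x_0)=u_v(x_0)$. Hence $|\bar{\mathbf u}_v-\mathbf u_v(x_0)|=O(H)$ on $Q$. For $|\alpha|\le m$, define the *feature of order $|\alpha|$*
$$w_{v,\alpha}=\big(\partial^\alpha(g_v-\bar g_v)\big)(\bar{\mathbf u}_v).$$
By Taylor's theorem, $w_{v,\alpha}=O(H^{\beta-|\alpha|})$ on $Q$.

Put $e_v=u_v-\bar u_v$, and let $\mathbf e_v$ list these errors at the inputs of gate $v$. Then $e_v=g_v(\mathbf u_v)-g_v(\bar{\mathbf u}_v)+w_{v,0}$. Gates are Lipschitz, so $e_v=O(H^\beta)$ by induction. Expanding $g_v$ at $\bar{\mathbf u}_v$, with remainder $O(|\mathbf e_v|^\beta)$, gives
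$$e_v=w_{v,0}+\sum_{1\le|\alpha|\le m}\frac{\partial^\alpha\bar g_v(\bar{\mathbf u}_v)+w_{v,\alpha}}{\alpha!}\,\mathbf e_v^\alpha+O(H^{t}).\tag{2}$$

Call a *term* the product of a polynomial of bounded degree and coefficients with $\kappa\ge1$ features whose orders sum to at most $\kappa-1$. We claim that each $e_v$ is a sum of boundedly many terms, plus $O(H^t)$.

Indeed, a product of $|\alpha|\ge1$ terms containing $\kappa$ features in all has total order at most $\kappa-|\alpha|$, so it is a term. Multiplying it by $w_{v,\alpha}$ gives $\kappa+1$ features of total order at most $\kappa$, which is again a term. The claim follows from (2) by induction on $v$.

A term with $\kappa$ features is $O(H^{\beta\kappa-(\kappa-1)})$. This is $O(H^t)$ when $\kappa\ge\beta+1$, so only terms with $\kappa\le\lceil\beta\rceil$ need be kept. Such a term is a $(\beta-m)$-Hölder function of its polynomial factor and of the $\kappa$ vectors $\bar{\mathbf u}_v$ in its features. These are at most $R$ polynomials in all. Finally, $p=\bar u_{d+S}+e_{d+S}$, and $\bar u_{d+S}$ also has the required form. ∎

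**Lemma 9 (Dimension of Low-Degree Projections).** *Let $\Pi_\lambda$ be the projection in $L^2(Q)$ onto polynomials of degree at most $\lambda\ge1$. For any polynomial map $q:\mathbb R^d\to\mathbb R^R$ of degree at most $\Delta$,*
$$\dim\{\Pi_\lambda(F\circ q):F\text{ a polynomial}\}\le C(d,R,\Delta)\,\lambda^R.$$

*Proof.* By an affine change of variables, take $Q=[0,1]^d$. We may assume $\Delta\ge1$. The dimension is the rank of the bilinear form $(f,F)\mapsto\int_Qf\cdot(F\circ q)$, with $\deg f\le\lambda$. Expanding in powers of $\omega\in\mathbb R^R$, it equals the dimension of the space of functions
$$\omega\mapsto\int_Qf(x)e^{\omega\cdot q(x)}dx,\qquad\deg f\le\lambda.\tag{3}$$

Let $\mathcal T_\lambda$ be the space of generalized functions on $\mathbb R$ spanned by $x^a1_{[0,1]}$ for $a\le\Delta\lambda$, and by the derivatives of order at most $\lambda$ of the point masses at $0$ and $1$. Let $\Gamma^d_\lambda$ be the span of
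$$\omega^\alpha e^{\omega\cdot q(x)}\,T_1(x_1)\cdots T_d(x_d),\qquad|\alpha|\le\lambda,\quad T_i\in\mathcal T_\lambda.$$
For each $\omega$, these are compactly supported generalized functions of $x$. We have $\dim\Gamma^d_\lambda\le C\lambda^{R+d}$. The product rule gives $\partial_{x_l}\Gamma^d_{\lambda-1}\subseteq\Gamma^d_\lambda$ for every $l$.

For $i=d,\dots,1$, let $\Gamma_\lambda^{i-1}$ be the image of $\Gamma^i_\lambda$ under integration in $x_i$. These spaces increase with $\lambda$, and $\partial_{x_l}\Gamma^i_{\lambda-1}\subseteq\Gamma^i_\lambda$ for $l\le i$.

On compactly supported generalized functions, $\partial_{x_i}$ is injective, and its image is annihilated by integration in $x_i$. Therefore
$$\dim\Gamma^{i-1}_\lambda\le\dim\Gamma^i_\lambda-\dim\Gamma^i_{\lambda-1}.$$
Summing this over the indices $\lambda+1,\dots,2\lambda$ and using monotonicity gives $\lambda\dim\Gamma^{i-1}_\lambda\le\dim\Gamma^i_{2\lambda}$. Hence
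$$\dim\Gamma^0_\lambda\le\lambda^{-d}\dim\Gamma^d_{2^d\lambda}\le C\lambda^R.$$
The space $\Gamma_\lambda^0$ contains all the functions (3). ∎

**Lemma 10 (Estimation at One Scale).** *Let $H\in[\frac12n^{-1/(2t+d)},1]$ be a power of two, and let $1\le\lambda\le n^{O(1)}$. Let $\Pi$ project onto the functions that are polynomials of degree at most $\lambda$ on each dyadic cube of side $H$. One can compute in polynomial time a piecewise polynomial $\hat p$ such that, for every $p\in\mathcal D(S,L)$, with probability at least $1-n^{-2}$,*
$$\|\hat p-\Pi p\|_2^2\le C\Big(H^{2t}+\frac{H^{-d}\lambda^R\log n}{n}\Big).$$
*An SQ estimator satisfies the same bound.*

*Proof.* Fix a cube $Q$, work in $L^2(Q)$, and write $\bar p=\Pi_\lambda p$.

*Candidate spaces.* Fix an integer $A\ge2/(\beta-m)$. Let $\Theta$ consist of the tuples $\theta=(q_1,\dots,q_K)$ as in Lemma 8 whose coefficients are multiples of $n^{-A}$. Then $|\Theta|=n^{O(1)}$. Define
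$$V_\theta=\operatorname{span}\{\Pi_\lambda(q_i^\alpha):i\le K,\ |\alpha|\le Rn^A\}.$$
By Lemma 9, $\dim V_\theta\le C\lambda^R$.

In Lemma 8, round the coefficients of each $q_i$, and replace each $F_i$ by its Bernstein polynomial of degree $n^A$ in each variable on a fixed large box. The added error is $O(1/n)=O(H^t)$. Thus some $V_*$ in the family is within distance $a=CH^{t+d/2}$ of $\bar p$.

*Estimating projections.* For $V=V_\theta+V_{\theta'}$, split the sample into $\lceil C\log n\rceil$ equal groups. In each group, estimate the projection $\Pi_Vp=\Pi_V\bar p$ by empirical coefficients in an orthonormal basis of $V$.

Since $p\le L$, Markov's inequality shows that each estimate has error at most $\eta_0=C\sqrt{\lambda^R\log n/n}$ with probability at least $3/4$. Let $w_{\theta\theta'}$ be the estimate at the center of the smallest ball that contains a strict majority of the estimates. Whenever a strict majority have error at most $\eta_0$, its error is at most $\eta=3\eta_0$.

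By Hoeffding's inequality and a union bound, this holds for all cubes and pairs with probability at least $1-n^{-2}$. An SQ estimator instead queries each basis function, and obtains error at most $\sqrt{L\dim V/n}\le\eta$.

*Selection.* Choose $\hat\theta$ to minimize $\max_{\theta'}\|w_{\theta\theta}-w_{\theta\theta'}\|$, and put $\hat p=w_{\hat\theta\hat\theta}$ on $Q$.

The projection of $\bar p$ onto any space containing $V_*$ is within $a$ of both $\bar p$ and $\Pi_{V_*}\bar p$. So the criterion at $*$ is at most $a+2\eta$, and
$$\|\hat p-\bar p\|\le\|w_{\hat\theta\hat\theta}-w_{\hat\theta*}\|+\|w_{\hat\theta*}-\bar p\|\le2a+3\eta.$$
Squaring and summing over the $H^{-d}$ cubes gives the bound.

*Running time.* All polynomials involved have polynomially bounded degree and rational coefficients of polynomial bit length. The spaces and projections are therefore computed by Gaussian elimination. The normalized polynomials have polynomially bounded Lipschitz constants, so $O(\log n)$ digits of each sample suffice. ∎

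**Proof of Theorem 1.** Put $H=n^{-\rho/(s+t)}$, so that $H\ge n^{-1/(2t+d)}$. Let $J$ be the least integer with $2^{Js}\ge H^{-t}$. For $0\le j\le J$, let $H_j$ be the largest power of two not exceeding $\min\{1,2^{js/t}H\}$, and set
$$\Lambda_j=2^j/H,\qquad\lambda_j=\lceil C_0\Lambda_jH_j\log n\rceil.$$
Then $H_j\asymp2^{js/t}H$, $H_J=1$ and $\Lambda_J\asymp n^{\rho/s}$. Let $\hat p_j$ and $\Pi_j$ be given by Lemma 10 at $(H_j,\lambda_j)$.

Estimate $P\phi_z$ by a number $y_z$: its empirical mean if $|z|\le\Lambda_0$, and $\int\hat p_j\phi_z$ if $\Lambda_{j-1}<|z|\le\Lambda_j$. The first block contributes to the expected squared loss at most
$$\frac1n\sum_{|z|\le\Lambda_0}(1+|z|)^{-2s}\lesssim\frac{H^{2s-d}+\log n}{n}\lesssim n^{-2\rho}\log n.$$

Now let $|z|\le\Lambda_j$. On each cube of side $H_j$, the degree-$\lambda_j$ Taylor polynomial of $\phi_z$ has error at most $(e\pi d\Lambda_jH_j/\lambda_j)^{\lambda_j}\le e^{-\lambda_j}$. Hence $|\int(p-\Pi_jp)\phi_z|\le Le^{-\lambda_j}$. For large $C_0$, the squares of these errors sum to at most $1/n$.

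By Bessel's inequality and Lemma 10, block $j\ge1$ therefore contributes at most a constant times
$$\Lambda_j^{-2s}H_j^{2t}+v_j(\log n)^{R+1}+\frac1n,\qquad v_j=\frac{\Lambda_j^{R-2s}H_j^{R-d}}n.$$
The first term has order $H^{2(s+t)}=n^{-2\rho}$. Up to constants, $v_j$ is a geometric sequence, with endpoints
$$v_0\asymp\frac{H^{2s-d}}n\le n^{-2\rho},\qquad v_J\asymp\frac{\Lambda_J^{R-2s}}n\lesssim n^{-2\rho}.$$
The last inequality uses $\rho\le s/R$. Since $J=O(\log n)$, the blocks contribute $O(n^{-2\rho}\log^{R+2}n)$ in total.

It remains to return a distribution. Consider histogram densities $\hat P$ bounded by $L$ on a dyadic grid of mesh $\asymp1/n$. Choose one that minimizes, to within $1/n$, the norm
$$\Big(\sum_{|z|\le\Lambda_J}(1+|z|)^{-2s}|\hat P\phi_z-y_z|^2\Big)^{1/2}.$$
This is a convex quadratic program of polynomial size, and its solution is easy to sample from.

The histogram of $p$ is feasible and is within $O(1/n)$ of $p$. So this step at most doubles the error, up to $O(1/n)$. Frequencies above $\Lambda_J$ add $O(\Lambda_J^{-s})=O(n^{-\rho})$, because both densities are bounded. For the same reason, the failure events of Lemma 10 contribute negligibly. ∎

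## B Proofs of Lower Bounds

Let $N$ be an integer, $h=1/N$, and $\mathcal C=\{0,\dots,N-1\}^d$. We identify $c\in\mathcal C$ with the cell $h(c+[0,1]^d)$. For a smooth $\zeta$ compactly supported in $(0,1)^d$, write $\zeta_c(x)=\zeta(Nx-c)$.

For any choice of signs, $h^s\sum_c\pm\zeta_c$ has bounded Sobolev norm of order $s$. This follows by differentiation for integer $s$, and by interpolation otherwise. Thus
$$\sum_c|P\zeta_c-Q\zeta_c|\le Ch^{-s}d_s(P,Q).\tag{4}$$
For $s=1$ these functions are uniformly Lipschitz, so (4) also holds for $W_1$.

**Lemma 11 (Networks Combine Tables).** *Fix integer linear forms $\ell_1,\dots,\ell_k$ on $\mathbb R^d$ and a predicate $\Phi:\{0,1\}^k\to\{\pm1\}$. There exist $S$, $L$ and a nonzero smooth $\psi$, compactly supported in $(0,1)^d$ with $\int\psi=0$ and $|\psi|\le1$, such that the following holds. For every $N$ and all tables $T_j:\mathbb Z\to\{0,1\}$, the signs*
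$$\sigma(c)=\Phi\big(T_1(\ell_1(c)),\dots,T_k(\ell_k(c))\big)\tag{5}$$
*satisfy $h^{\beta^2}\sum_c\sigma(c)\psi_c\in\mathcal N(S,L)$.*

*Proof.* We use two facts. Bounded linear combinations can be computed by bivariate gates. Also, if $F$ has bounded derivatives up to order $m+1$, then $y\mapsto\eta^\beta F(y/\eta)$ is a gate, with $L$ independent of $\eta\in(0,1]$.

Let $\chi$ be smooth, equal to 1 on $[-\frac14,\frac14]$, and supported in $(-\frac12,\frac12)$. Networks of bounded size compute
$$w(x)=h^\beta\sum_{j=1}^k2^{j-1}\sum_{l\in\mathbb Z}T_j(l)\,\chi\big(\ell_j(Nx-\tfrac12\mathbf 1)-l\big),\qquad w'(x)=h^\beta\sum_{i=1}^d\cos^2(\pi Nx_i).$$

On the unit cube, set $\psi(y)=\Psi(\sum_i\cos^2\pi y_i)$, where $\Psi$ is smooth and supported near $0$. Make this support so small that $|\ell_j(y-\frac12\mathbf 1)|\le\frac14$ for all $j$ on the support of $\psi$. The condition $\int\psi=0$ is a single linear constraint on $\Psi$, so a suitable nonzero $\psi$ exists.

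On the support of $\psi_c$, we have $w/h^\beta=\sum_j2^{j-1}T_j(\ell_j(c))$. Choose a smooth compactly supported $\tilde\Phi$ with $\tilde\Phi(\sum_j2^{j-1}b_j)=\Phi(b)$ for all $b\in\{0,1\}^k$. The required function is
$$(h^\beta)^\beta\,\tilde\Phi(w/h^\beta)\,\Psi(w'/h^\beta),$$
which is one gate applied to $(w,w')$. ∎

### B.1 Proof of Theorem 2

Let $t=\beta^2$ and $N=\lceil(n\log^{2d}n)^{1/(2t+d)}\rceil$. Take $\sigma(c)=\prod_{i=1}^d\xi_{i,c_i}$, with independent uniform signs $\xi_{i,l}$. By Lemma 11, the density $1+h^t\sum_c\sigma(c)\psi_c$ lies in a fixed class $\mathcal D(S,L)$. Call its law $P_\sigma$, and let $P_0$ be uniform.

For a fixed query $\varphi$, put
$$Z=P_\sigma\varphi-P_0\varphi=h^t\sum_c\sigma(c)\langle\varphi,\psi_c\rangle.$$
The $\sigma(c)$ are orthonormal random variables. The $\psi_c$ are orthogonal to each other and to constants, and $\|\psi_c\|_2^2\le h^d$. Hence
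$$\mathbb EZ^2\le h^{2t+d}\operatorname{Var}_{P_0}\varphi\le\frac{\operatorname{Var}_{P_0}\varphi}{n\log^{2d}n}.$$

A degree-$d$ polynomial in independent signs satisfies $\Pr(|Z|>\lambda\|Z\|_2)\le\exp(-\frac d{2e}\lambda^{2/d})$ for $\lambda\ge(2e)^{d/2}$ [16, Theorem 9.23]. Also, $\operatorname{Var}_{P_\sigma}\varphi\ge\frac12\operatorname{Var}_{P_0}\varphi$ for large $n$. Thus $P_0\varphi$ is a valid answer except with probability $e^{-\Omega(\log^2n)}$.

Fix the estimator's randomness, and run it with the answers $P_0\varphi$. Its queries and its output $\hat P_0$ do not depend on $\sigma$. With probability $1-o(1)$, all of these answers are valid for $P_\sigma$.

By (4), $d_s(P_\sigma,P_{-\sigma})\gtrsim h^{s+t}$. Since $\sigma$ and $-\sigma$ have the same law, $d_s(P_\sigma,\hat P_0)\gtrsim h^{s+t}$ with probability at least $1/2$. This proves the theorem. ∎

### B.2 An Expansion Lemma

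Use the forms $\ell_j(c)=\sum_{i=1}^dj^{i-1}c_i$, for $1\le j\le k$. By the Vandermonde determinant, any $d$ of them determine $c$.

**Lemma 12.** *Fix $\delta,\nu\in(0,1)$, and let $M=\lceil N^{\delta/(4d)}\rceil$. Suppose a random set $E\subseteq\mathcal C$ satisfies $\Pr(B\subseteq E)\le(CN^{-\delta})^{|B|}$ for all $B$. Independently, let $\pi_1,\dots,\pi_k$ be independent uniformly random maps from $\mathbb Z$ into $k$ disjoint vertex sets of size $M$. If $k\ge k_0(d,\delta,\nu)$, then, with probability $1-o(1)$, the tuples*
$$e(c)=\big(\pi_1(\ell_1(c)),\dots,\pi_k(\ell_k(c))\big),\qquad c\in E,$$
*form a $\nu$-expanding list on $v=kM$ vertices.*

*Proof.* Say that index $j$ is *shared* at $c\in B$ if some other $c'\in B$ has $\ell_j(c')=\ell_j(c)$. Call a nonempty $B$ *tangled* if at least $\nu k/2$ indices are shared at each of its cells.

*Step 1: tangled sets have short descriptions.* Let $B$ be tangled, with $|B|=u\le M$. Two distinct cells agree on fewer than $d$ forms. So each $c\in B$ has $D=\lfloor\nu k/(2d)\rfloor$ distinct partners in $B$ that agree with it on $D$ distinct forms, one form per partner.

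Put $\theta=\delta/(8d)$, and take $k$ so large that $\Pr(\mathrm{Bin}(D,\theta)<d)\le\theta$. Mark the cells of $B$ independently with probability $\theta$. Let $B_1$ consist of the marked cells and the cells with fewer than $d$ marked partners. Then $\mathbb E|B_1|\le2\theta u$, so some marking has $|B_1|\le2\theta u$.

Each cell outside $B_1$ is the unique solution of $d$ equations $\ell_j(c)=\ell_j(c')$ with $c'\in B_1$. Hence there are at most $(u+1)N^{2\theta du}(ku)^{du}$ tangled sets of size $u$. The probability that $E$ contains a tangled set of size at most $M$ is therefore at most
$$\sum_{u\ge1}(u+1)\big(N^{\delta/4}(kM)^d\,CN^{-\delta}\big)^u=o(1).$$

Outside this event, any nonempty $B\subseteq E$ with $|B|\le M$ has a cell with more than $(1-\nu/2)k$ unshared indices. Removing such cells one at a time shows that
$$\sum_j|\ell_j(B)|\ge(1-\nu/2)k|B|.\tag{6}$$

*Step 2: hashing.* Condition on such an $E$. Fix $B\subseteq E$ of size $u\le v^{1-\nu}$, which is at most $M$ for large $N$. Reveal the values $\pi_j(l)$, for $l\in\ell_j(B)$, one at a time. There are at most $ku$ of them. Each repeats an earlier value with conditional probability at most $u/M\le kM^{-\nu}$.

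So at least $\nu ku/2$ repeats occur with probability at most $2^{ku}(kM^{-\nu})^{\nu ku/2}$. There are at most $N^{du}$ choices of $B$. The union bound over $B$ and $u$ is $o(1)$ once $\delta\nu^2k>8d^2$. Together with (6), this gives the claim. ∎

### B.3 Proofs of Theorems 4 and 6

Let $t=\beta^2$ for Theorem 4, and $t=\beta^2-1$ for Theorem 6. Fix a small $\delta\in(0,\min\{1,t\})$, and let
$$N=\big\lceil n^{1/(2t+d-2\delta)}\big\rceil.$$
Take $k\ge k_0$ and $\Phi$ from Assumption 3 with $b=4d^2/\delta$. Then $N^d\le v^b$, and $n=v^{O(1)}$.

**The hard distributions.** For a seed $\xi\in\{0,1\}^v$, define $\sigma$ by (5) with $T_j(l)=\xi_{\pi_j(l)}$. Thus $\sigma(c)=\Phi(\xi_{e(c)})$. Put $\Sigma=h^{\beta^2}\sum_c\sigma(c)\psi_c$.

For Theorem 4, let $P_\sigma$ have density $1+\Sigma$. For Theorem 6, let $P_\sigma$ be the law of $U+\Sigma(U)(1,0,\dots,0)$. For large $N$, this map is a diffeomorphism preserving every cell. By Lemma 11, $P_\sigma$ lies in a fixed class $\mathcal D(S,L)$ or $\mathcal G(S,L)$, respectively.

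In both cases, a sample picks a uniform cell $c$, and its rescaled position in the cell has a Lipschitz density $q_{\sigma(c)}$. For large $N$, the two densities $q_\pm$ satisfy
$$q_\pm\ge\tfrac12,\qquad a:=\|q_+-q_-\|_\infty\asymp h^t,\qquad\pm\int\zeta q_\pm\ge c_1h^t,\tag{7}$$
for a fixed test function $\zeta$ and some $c_1>0$.

In the first case, $q_\pm=1\pm h^t\psi$ and $\zeta=\psi$. In the second, $q_\pm$ is the law of $Y\pm h^t\psi(Y)(1,0,\dots,0)$ for uniform $Y$, and $\zeta=-\partial_1\psi$. There, Taylor expansion and integration by parts give $\int\zeta q_\pm=\pm h^t\|\partial_1\psi\|_2^2+O(h^{2t})$.

**Simulating the data from few signs.** By (7), the functions
$$f_\pm=\frac{q_++q_-}2\pm\frac{q_+-q_-}{2a}$$
are densities. A draw from $q_\pm$ is obtained by tossing a sign of mean $\pm a$, and then drawing from $f_+$ or $f_-$ accordingly.

The expected number of samples per cell is at most $N^{2t-2\delta}$. With probability $1-o(1)$, no cell receives more than $m_0=\lceil2N^{2t-2\delta}\rceil$ samples. Let $\mu_\pm$ be the law of $m_0$ independent tosses of mean $\pm a$. By Pinsker's inequality,
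$$\tau:=\mathrm{TV}(\mu_+,\mu_-)\le Ca\sqrt{m_0}\le CN^{-\delta}.$$
Write $\mu_\pm=(1-\tau)\mu_0+\tau\mu'_\pm$, for probability measures $\mu_0$ and $\mu'_\pm$.

Let $E_0$ contain each cell independently with probability $\tau$. Draw a cell's tosses from $\mu'_{\sigma(c)}$ if $c\in E_0$, and from $\mu_0$ otherwise. For each fixed $\sigma$, this simulates $n$ samples from $P_\sigma$, up to total variation $o(1)$, using only the signs on $E_0$.

A polynomial-size circuit can do this. The laws of the tosses are exchangeable, so each is described by $m_0+1$ numbers. The densities $f_\pm$ can be replaced by histograms of polynomial size, with total variation error $n^{-2}$.

**Predicting an unseen sign.** Suppose a polynomial-time estimator has risk at most $c_0h^{s+t}$ for infinitely many $n$. Let $c^*$ be an independent uniform cell. Run the estimator on the simulated data. Using polynomially many draws from its sampler, estimate $\hat P\zeta_{c^*}$ to within $\frac14c_1h^{t+d}$ with probability $1-o(1)$. Guess that $\sigma(c^*)$ is the sign of this estimate.

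By (7), $\sigma(c)P_\sigma\zeta_c\ge c_1h^{t+d}$ for every $c$. By (4), the fraction of cells with $\sigma(c)\hat P\zeta_c<\frac12c_1h^{t+d}$ is at most $Cd_s(P_\sigma,\hat P)/h^{s+t}$. For small enough $c_0$, the guess is therefore correct with probability at least $0.9-o(1)$.

**Contradiction.** The set $E=E_0\cup\{c^*\}$ satisfies
$$\Pr(B\subseteq E)\le\tau^{|B|}+|B|\tau^{|B|-1}N^{-d}\le(CN^{-\delta})^{|B|}.$$
By Lemma 12, with probability $1-o(1)$ its tuples are $\nu$-expanding and $c^*\notin E_0$. We can therefore fix $E_0$, $c^*$ and $\pi_1,\dots,\pi_k$ so that both properties hold, and the guess is correct with probability at least $0.7$ for a uniform seed $\xi$.

Consider the circuit that receives signs indexed by $E$, runs this procedure with the signs on $E_0$, and accepts if its guess equals the sign at $c^*$. It accepts $(\Phi(\xi_{e(c)}))_{c\in E}$ with probability at least $0.7$. It accepts independent uniform signs with probability $1/2$. This contradicts Assumption 3.

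Hence, for all large $n$, the risk exceeds $c_0h^{s+t}\asymp n^{-(s+t)/(2t+d-2\delta)}$. Taking $\delta$ small proves both theorems. ∎

## C Proof of Proposition 7

**Linear estimators.** Let $\Lambda=\lceil n^{1/(2\beta+d)}\rceil$ and $a=\Lambda^{-\beta}/2$. For $z\in\{1,\dots,\Lambda\}^d$, let $e_z(x)=\sqrt2\cos(2\pi z\cdot x)$. Each density $1\pm ae_z$ is a single gate applied to $z\cdot x/\Lambda$, so it lies in a fixed class $\mathcal D(S,L)$. Moreover,
$$d_s^2(\hat P,P)\gtrsim\Lambda^{-2s}\sum_z(\hat Pe_z-Pe_z)^2.$$

Write $\hat Pe_z=\sum_i\varphi_{iz}(X_i)$, and put $A_z=\sum_i\langle\varphi_{iz},e_z\rangle$. Under $1\pm ae_z$, the mean of $\hat Pe_z$ differs from its mean under the uniform density by $\pm aA_z$.

If some $A_z<1/2$, the bias under one of these two densities is at least $a/2$, so the risk is $\gtrsim\Lambda^{-s-\beta}$. Otherwise, under the uniform density,
$$\operatorname{Var}(\hat Pe_z)\ge\sum_i\langle\varphi_{iz},e_z\rangle^2\ge\frac1{4n}\quad\text{for every }z,$$
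so the risk is $\gtrsim\Lambda^{d/2-s}/\sqrt n$. Both bounds have order $n^{-(s+\beta)/(2\beta+d)}$.

**Unrestricted estimators.** There are finitely many wirings. On a bounded box, the gates have uniform metric entropy $O(\epsilon^{-r/\beta})$. Since gates are Lipschitz, $\mathcal D(S,L)$ has entropy of the same order.

A uniformly bounded class of densities on $\mathcal X$ with this entropy has minimax squared $L^2$ risk $O(n^{-2\beta/(2\beta+r)})$ [24]. Finally, $d_s$ is at most a constant times the $L^2$ distance. ∎

## D Future Work

Several questions remain open. Our upper and lower exponents need not match below the dimension threshold of Corollary 5, or for $s=0$. For compositional generators, we have proved only the lower bound. Finally, our estimator enumerates local polynomial coordinates, and we do not know whether gradient-based training of a neural network attains the same exponent.
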